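# Secure symmetric multilevel diversity coding is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** In weakly secure symmetric multilevel diversity coding, independent messages are stored on $L$ nodes. Any $a$ nodes must recover the $a$-th message, and any $N_a$ nodes must learn nothing about it. Although every requirement depends only on a number of nodes, we prove that the problem is universal: for every $n$, the almost entropic cone $\overline{\Gamma_n^*}$ can be read off an affine section of one of its capacity regions. Hence achievability is undecidable, the capacity cone need not be polyhedral, and neither Shannon inequalities nor linear codes suffice. In contrast, we determine the minimum sum rate for all parameters, by a linear program with $L$ variables. We also disprove a conjecture of Guo, Tian, Liu and Yeung on superposition coding.

## 1. Introduction

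### The problem

Write $[L]=\{1,\dots,L\}$, and fix integers $\mathbf N=(N_1,\dots,N_L)$ with $0\le N_a<a$. A *code* maps independent uniform messages $M_1,\dots,M_L$ and a random key to shares $W_1,\dots,W_L$, all on finite alphabets, so that:

- **(D)** $M_a$ is a function of $W_U$ whenever $|U|\ge a$;
- **(S)** $M_a$ is independent of $W_U$ whenever $|U|\le N_a$.

This is the weakly secure symmetric multilevel diversity coding (SMDC) model of Guo, Tian, Liu and Yeung [8]. As there, messages may be empty. Call a code *jointly secure* if, for every $U$, the whole tuple $(M_a:N_a\ge|U|)$ is independent of $W_U$. This stronger kind of secrecy is the one used for multiple ramp schemes [5].

The *capacity cone* $\mathcal C(L,\mathbf N)$ is the closure of the set of positive multiples of pairs $(R,m)$ for which some code has $H(M_a)=m_a$ and share alphabets of logarithmic size at most $R_l$. The *rate region* is its slice at a fixed $m$.

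### Previous results

Without secrecy, the problem was introduced in [1, 16]. Yeung and Zhang [20] proved that *superposition*, meaning separate encoding of the messages, achieves the whole rate region. Guo and Yeung [9] described that region explicitly. Superposition remains optimal when all messages are jointly protected at one common secrecy threshold [2, 11].

For general $\mathbf N$, the main results are those of [8]. Superposition minimizes the sum rate if and only if

$$
a\le N_b\quad\text{or}\quad N_a=N_b=0,\qquad\text{for all }a<b\text{ with }m_a,m_b>0. \tag{1}
$$

That paper also found the rate region when $N_a=a-1$ for $a\le r$ and $N_a=0$ for $a>r$. It left the general sum rate and rate region open, and conjectured that (1) makes superposition optimal for the whole region.

Guo et al. [7] later studied $N_a=\max(a-s,0)$ and found the region for $L=3$, $s=2$. Wu, Liu and Kang [18] studied several weakly secure secrets per threshold, and found the optimal information ratio in three cases.

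General network coding is known to be hard. Linear codes do not suffice [6], Chan and Grant [4] embedded the almost entropic cone in network capacity regions, and several related problems are undecidable [12, 13, 19]. Our main theorem is modelled on that of [4]. Those constructions, however, impose different conditions on individually chosen subsets of variables. In SMDC there is no topology to design, and all conditions are invariant under permuting the nodes.

### New results

A *polymatroid* is a nondecreasing submodular set function that vanishes on $\emptyset$. It is *almost entropic* if it is a limit of joint entropy functions of finite random variables. The almost entropic polymatroids on $[n]$ form the cone $\overline{\Gamma_n^*}$. Let $\Delta_n$ be the set of all polymatroids $f$ on $[n]$ with $f([n])\le1$.

**Theorem 1 (universality).** There is an algorithm that, given $n\ge2$, outputs $L$, $\mathbf N$ and an affine map $\Lambda$ with integer coefficients such that, for all $f\in\Delta_n$,

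$$
\Lambda(f)\in\mathcal C(L,\mathbf N)\iff f\in\overline{\Gamma_n^*}.
$$

The equivalence still holds if codes must be jointly secure. It also holds if vanishing decoding error and vanishing leakage rate are allowed.

**Corollary 2.**

1. No algorithm decides, given $L$, $\mathbf N$ and rational $R,m$, whether $R$ is achievable for the message rates $m$.
2. For some $L$ and $\mathbf N$, the cone $\mathcal C(L,\mathbf N)$ is not polyhedral. In particular, the Shannon outer bound is not tight.
3. Some achievable pairs $(R,m)$ cannot be approached by linear codes over any finite fields.

The sum rate behaves very differently. In the next theorem we allow any finite list of messages $M_j$, with sizes $m_j$, decoding thresholds $a_j\le L$ and secrecy thresholds $N_j<a_j$. Thresholds may repeat.

**Theorem 3 (sum rate).** The minimum of $\frac1L\sum_lR_l$ and the minimum of $\max_lR_l$ both equal the minimum of $x_1+\dots+x_L$ over $x\ge0$ subject to

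$$
\sum_{i\le a}i\,x_i\ge\sum_{j:\,a_j\le a}m_j\quad(a\in[L]),
\qquad
\sum_{i=N_j+1}^{a_j}(i-N_j)\,x_i\ge m_j\quad(\text{all }j). \tag{2}
$$

Linear codes achieve this value.

**Theorem 4.** The conjecture of [8] is false for $L=8$.

Sections 2 and 3 prove Theorems 3 and 4. Sections 4–9 prove Theorem 1 and Corollary 2.

Throughout, to *share with threshold $\theta$* means to use Shamir's scheme [17] with fresh randomness. Any $\theta$ shares determine the secret, fewer are independent of it, and each share has the size of the secret.

## 2. The minimum sum rate

*Proof of Theorem 3.* **Converse.** Given a code, let $\pi$ be a uniformly random permutation of $[L]$. Put

$$
\eta_i=\mathbb E\,H(W_{\pi(i)}\mid W_{\pi([i-1])}),\qquad \eta_{L+1}=0,\qquad x_i=\eta_i-\eta_{i+1}.
$$

Then $x\ge0$ and $\sum_i x_i=\eta_1\le\frac1L\sum_lR_l$.

Let $M$ be any variable that every $a$ shares determine. For $i\le a<L$,

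$$
H(W_{\pi(i)}\mid W_{\pi([i-1])},M)\ge H(W_{\pi(i)}\mid W_{\pi([a+1]\setminus\{i\})}).
$$

So the left side has mean at least $\eta_{a+1}$. This is trivially true for $a=L$ as well. By the chain rule, for $N<a$,

$$
\begin{aligned}
\mathbb E\,H(M\mid W_{\pi([N])})
&=\sum_{i=N+1}^a\mathbb E\,I(M;W_{\pi(i)}\mid W_{\pi([i-1])})\\
&\le\sum_{i=N+1}^a(\eta_i-\eta_{a+1})
=\sum_{i=N+1}^a(i-N)x_i .
\end{aligned}
$$

Taking $M=(M_j:a_j\le a)$ and $N=0$ gives the first family in (2). Taking $M=M_j$, $a=a_j$ and $N=N_j$ gives the second.

**Achievability.** By approximation and scaling, assume $x$ and $m$ are integral. Over a large field $\mathbb F$, take $x_i$ independent uniform polynomials of degree less than $i$, for each $i$. Each node stores their values at its own point of $\mathbb F$, which takes $\sum_i x_i$ symbols.

Let $\mathcal V_a$ be the space of linear forms in the coefficients of the polynomials with $i\le a$. It has dimension $\sum_{i\le a}ix_i$, and any $a$ nodes can evaluate all of it. The subspace $\mathcal V_{a,U}$ that a set $U$ of $N$ nodes can evaluate has codimension $\sum_{i=N+1}^a(i-N)x_i$.

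Process the messages in order of increasing $a_j$. For message $j$, choose $m_j$ forms in $\mathcal V_{a_j}$, one at a time. Each new form must avoid:

- the span of all previously chosen forms;
- for each $U$ of size $N_j$, the span of $\mathcal V_{a_j,U}$ and the forms already chosen for message $j$.

By (2), these are proper subspaces of $\mathcal V_{a_j}$. There are at most $2^L+1$ of them, so the choice is possible when $|\mathbb F|>2^L+1$. Let $M_j$ be the values of the forms chosen for $j$. The messages are independent and uniform, and satisfy (D) and (S). The encoder samples the polynomials conditionally on the messages. ∎

Theorem 3 also settles the information ratio problem of [18]. Suppose there are $n_a$ secrets with decoding threshold $a$ and secrecy threshold $a-1$. Define $v_0=0$ and

$$
v_a=\begin{cases}\max(v_{a-1}+a,\ n_1+\dots+n_a)&\text{if }n_a>0,\\ v_{a-1}&\text{if }n_a=0.\end{cases}
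$$

The optimal ratio of the largest share to the smallest secret is then $\sum_a(v_a-v_{a-1})/a$. Indeed, take all $m_j=1$ in (2). The objective is a positive combination of the partial sums $\sum_{i\le a}ix_i$, and $v$ is the coordinatewise least feasible sequence of these partial sums.

## 3. A counterexample to the superposition conjecture

*Proof of Theorem 4.* Take $L=8$ and $m_3=m_5=m_8=1$, with the other messages empty. Let $(N_3,N_5,N_8)=(0,3,5)$. Condition (1) holds.

When $M_a$ is encoded separately, every $a-N_a$ nodes together spend at least $m_a$ on it [8, Lemma 1]. So superposition requires

$$R_1+R_2+R_3\ge1+\tfrac32+1=\tfrac72 .$$

We achieve $R=(1,1,1,4,4,4,4,4)$. Work over $\mathbb F_7$, with independent uniform keys $K,K'$. The *small* nodes $l=1,2,3$ store

$$W_l=(M_8+K')+(M_5+K)\,l+M_3\,l^2 .$$

Each of the five *large* nodes stores $M_3$. Among the large nodes, also share $K$ with threshold 2, $M_5$ with threshold 4, and $K'$ with threshold 5.

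*Decoding.* Any three nodes recover $M_3$, and all eight recover $M_8$. Consider five nodes. If at least four are large, they recover $M_5$ directly. Otherwise at least two are large and at least two are small. They obtain $M_3$ and $K$, and then $M_5+K$.

*Secrecy.* Three nodes hold too few shares of $M_5$. If at most one of them is large, $K$ masks $M_5$. Otherwise they include at most one small node, whose share is masked by $M_8$. Five nodes either learn nothing about $K'$ or include no small node, so they learn nothing about $M_8$. ∎

In this example the large nodes act as a *clock*: as their number grows, they release information about the small nodes in a prescribed order. The proof of Theorem 1 uses many nested clocks.

## 4. Diagrams

### Preliminaries

We identify a vector $\rho$ with the modular function $\rho(B)=\sum_{l\in B}\rho(l)$. A *minor* of a polymatroid $H$ is a function $B\mapsto H(B\cup Z)-H(Z)$, restricted to the subsets of some set. We use two known facts.

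- **(F1)** $\overline{\Gamma_n^*}$ is a convex cone [21] with nonempty interior. Minors of almost entropic polymatroids are almost entropic [15, Lemma 1].
- **(F2)** If $h\in\overline{\Gamma_n^*}$, then its *tight part* $B\mapsto h(B)-\sum_{l\in B}\big(h([n])-h([n]\setminus\{l\})\big)$ is almost entropic [15, Theorem 1].

Adding a modular function does not change the tight part, and a polymatroid is its tight part plus a nonnegative modular function. So by (F2), a polymatroid $f$ is almost entropic whenever $f+\rho$ is, for some modular $\rho$.

For polymatroids on a set $P$, write $h\succeq h'$ if $h-h'$ is nondecreasing. This relation is transitive, and

$$h\succeq h'\ \text{ and }\ h(P)=h'(P)\quad\Longrightarrow\quad h=h'. \tag{3}$$

An *$(\alpha,\beta)$-ramp of height $m$* is a nondecreasing set function that equals $0$ on sets of size at most $\alpha$, and equals $m$ on sets of size at least $\beta$.

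### The intermediate problem

Let $P$ be a set of $p$ nodes. A *diagram* on $P$ has three ingredients.

- **A directed graph.** It consists of a path from $\top$ to $\bot$, called the *spine*, and finitely many *ears*. An ear is a path from a spine vertex to a later spine vertex, with its own edges and interior vertices. Write $u\le v$ if $v$ is reachable from $u$.
- **Tests.** Each test $\tau$ belongs to an edge and has a type $(\alpha_\tau,\beta_\tau)$. Every edge has a *full test*, of type $(0,p)$. It may also have *proper tests*, with $0\le\alpha_\tau<\beta_\tau$ and $\alpha_\tau+\beta_\tau<p$. Tests on one edge have distinct $\beta_\tau$.
- **Weights.** These are numbers $R_l\ge0$ for the nodes and $m_\tau\ge0$ for the tests. The weight $d_e$ of an edge $e$ is the weight of its full test. Every path from $\top$ to $\bot$ must have total weight $R(P)$.

All paths from a vertex $u$ to $\bot$ then have the same weight, which we call $c(u)$.

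Informally, a vertex is a state of public knowledge about the shares. A test asks for a ramp secret sharing scheme, conditional on the knowledge at the tail of its edge. We use one notion of solution for converses and another for constructions.

**Profiles.** A *profile* assigns polymatroids $h_u$ and $h_\tau$ on $P$ to the vertices and tests. We require $h_\top(\{l\})\le R_l$ for all $l$, and, for every test $\tau$ on an edge $u\to v$,

$$
h_u\succeq h_\tau\succeq h_v,\qquad h_u-h_\tau\text{ is an }(\alpha_\tau,\beta_\tau)\text{-ramp of height }m_\tau .
$$

Summing the full tests along the spine shows that $h_\bot=0$.

**Realizations.** Suppose the weights are rational. Fix a finite field $\mathbb F$ and a positive integer $k$ that clears their denominators. Put $Q=|\mathbb F|^k$, and say that a variable has *size $x$* if it takes values in $\mathbb F^{kx}$.

Let $W_l$, for $l\in P$, be independent and uniform of size $R_l$. An *$\varepsilon$-realization* consists of functions of $W_P$: a variable $V_u$ for each vertex, with $V_\top$ constant, and a variable $S_\tau$ of size $m_\tau$ for each test. Write $D_e$ for the variable of the full test of $e$. For every edge $e:u\to v$ we require the following.

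- **(R1)** $D_e$ is uniform and independent of $V_u$. The variables $V_v$ and $(V_u,D_e)$ determine each other, and they determine every $S_\tau$ on $e$.
- **(R2)** For each $A\subseteq P$, the tuple of the $S_\tau$ over the proper tests of $e$ with $\alpha_\tau\ge|A|$ is uniform and independent of $(V_u,W_A)$.
- **(R3)** If $\tau$ is a test on $e$ and $|B|\ge\beta_\tau$, each value of $(V_u,W_B)$ is compatible with at most $Q^\varepsilon$ values of $S_\tau$.

Thus secrecy is exact, while decoding is only up to a short list. Condition (R3) is automatic for full tests.

A diagram is *realizable* if, for every sufficiently large $\mathbb F$ and every $\varepsilon>0$, it has $\varepsilon$-realizations with arbitrarily large $k$.

We will encode $f$ in a diagram (Section 5), remove the ears one at a time (Section 7), and turn the remaining path into an SMDC instance (Section 8).

## 5. Encoding a polymatroid in a diagram

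**Proposition 5.** For each $n\ge2$ one can construct a diagram on $[n+2]$, whose weights are integer affine functions of $f\in\Delta_n$, together with a vertex $*$ and a modular function $\rho_*$, such that:

(a) every profile satisfies $h_*(I)=f(I)+\rho_*(I)$ for all $I\subseteq[n]$;

(b) if $f$ is rational and almost entropic, the diagram is realizable.

The idea is that symmetric tests can force a vertex to carry a prescribed *increasing* vector. The difference of two increasing vectors can have any shape, so it can single out any subset.

### Construction

Put $p=n+2$ and $P=[p]$. List the nonempty subsets of $[n]$ as $I_1,\dots,I_J$, and let $C=n(J+1)$. For $l\in P$ define

$$
\delta_j(l)=\begin{cases}nj&l\in I_j,\\ n(j+1)&l\notin I_j,\end{cases}
\qquad R_l=2Cl+1,\qquad \rho_*(l)=Cl,
$$

$$
\rho_j^+(l)=Cl+1+\delta_j(l),\qquad \rho_j^-(l)=Cl-\delta_j(l).
$$

The vectors $\rho_j^\pm$ are nonnegative and nondecreasing in $l$, and $\rho_j^++\rho_j^-=R$. Also $\delta_j\le\delta_{j+1}$ coordinatewise, and

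$$
\delta_j(B)\ge\delta_j(I_j)+n\qquad\text{if }|B|=|I_j|\text{ and }B\ne I_j. \tag{4}
$$

The spine is

$$\top,\ u_J^+,\dots,u_1^+,\ *,\ u_1^-,\dots,u_J^-,\ \bot .$$

Its edges have only full tests. Their weights are fixed by $c(u_j^\pm)=\rho_j^\pm(P)$ and $c(*)=\rho_*(P)+1$.

Every ear has two edges and one proper test, which is on the second edge. In the table, $(u,\rho)$ ranges over all pairs $(u_j^\pm,\rho_j^\pm)$, and $b_j=|I_j|$.

| Kind | From | To | Type of test | Weight of test |
|---|---|---|---|---|
| 1 | $\top$ | $u$ | $(0,l)$, for each $1\le l\le n$ | $(R-\rho)([l])$ |
| 2 | $u$ | $\bot$ | $(1,l)$, for each $2\le l\le n$ | $\rho([l-1])$ |
| 3 | $u$ | $\bot$ | $(0,n)$ | $\rho([n])$ |
| 4 | $u_j^+$ | $*$ | $(0,b_j)$ | $\delta_j(I_j)+b_j-f(I_j)$ |
| 5 | $*$ | $u_j^-$ | $(0,b_j)$ | $\delta_j(I_j)+f(I_j)$ |

The second edge has weight $\rho([l])$ for kind 2, and the weight of its proper test for the other kinds. On an ear from $s$ to $t$, the first edge takes the rest of $c(s)-c(t)$. All weights are nonnegative, because $0\le f\le1$ and

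$$c(u_j^+)-c(*)=\delta_j(P)+p-1,\qquad c(*)-c(u_j^-)=\delta_j(P)+1 .$$

### Proof of (a)

Consider an ear from $s$ to $t$ whose proper test has type $(\alpha,\beta)$ and weight $m$. Then $g=h_s-h_t$ is a ramp plus nondecreasing functions. Hence $g(B)-g(A)\ge m$ whenever $A\subseteq B$, $|A|=\alpha$ and $|B|=\beta$.

Fix a pair $(u,\rho)$. Since $h_\top([l])\le R([l])$, kind 1 gives $h_u([l])\le\rho([l])$. Kind 2 gives $h_u([l])-h_u(\{l\})\ge\rho([l-1])$. Therefore $h_u(\{l\})\le\rho(l)$ for all $l\le n$. Kind 3 gives $h_u([n])\ge\rho([n])$. By subadditivity, $h_u=\rho$ on all subsets of $[n]$.

Now apply kinds 4 and 5 with $B=I_j$. They give, respectively,

$$h_*(I_j)\le\rho_*(I_j)+f(I_j)\qquad\text{and}\qquad h_*(I_j)\ge\rho_*(I_j)+f(I_j).\qquad∎$$

### Proof of (b)

We start from the standard type-class construction of quasi-uniform variables [3].

**Claim.** For every $\varepsilon>0$ and all large $k$, there are maps $\xi_1,\dots,\xi_n:\mathbb F^k\to\mathbb F^k$ such that each $\xi_I=(\xi_l)_{l\in I}$ takes at most $Q^{f(I)+\varepsilon}$ values, and has fibers with at most $Q^{1-f(I)+\varepsilon}$ elements.

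To prove this, choose $n$ random variables whose entropy function $g$, in bits, satisfies $g([n])<1$ and $\|g-f\|_\infty<\varepsilon/2$. Let $\mathcal T$ be a joint type class of sequences of length $\lfloor\log_2Q\rfloor$, with the types converging to the distribution of these variables as $k\to\infty$.

The projection $\mathcal T_I$ is a type class with $Q^{g(I)+o(1)}$ elements. The fibers of $\mathcal T\to\mathcal T_I$ are equally large, since permutations of positions act transitively. For large $k$ we have $|\mathcal T|\le Q$. Map $\mathbb F^k$ to $\mathcal T$ with fibers of at most $2Q/|\mathcal T|$ elements, project to $\mathcal T_{\{l\}}$, and embed that set in $\mathbb F^k$. The resulting maps $\xi_l$ prove the claim.

**The spine.** Call an element of $\mathbb F^k$ a *block*. Write $W_l$ as one special block $w_l$ and $2Cl$ ordinary blocks. Put $\xi_{n+1}=0$ and

$$z_l=w_l-\xi_l(w_p)\qquad(l<p).$$

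Define the variables on the spine as follows.

- $V_{u_j^+}$ consists of all ordinary blocks except the first $Cl+\delta_j(l)$ of each node $l$.
- $V_*$ consists of $z_1,\dots,z_{p-1}$ and all ordinary blocks except the first $Cl$ of each node $l$.
- $V_{u_j^-}$ consists of all special blocks and all ordinary blocks except the first $Cl-\delta_j(l)$ of each node $l$.
- $V_\bot=W_P$.

The map $(w_1,\dots,w_p)\mapsto(z_1,\dots,z_{p-1},w_p)$ is a bijection, so (R1) holds on the spine. At $u_j^\pm$, node $l$ has exactly $\rho_j^\pm(l)$ unrevealed blocks.

**Ears of kind 2.** At each node $i$, keep $\min(\rho(i),\rho(l))$ of the unrevealed blocks. Regard all kept blocks as the values, at distinct points of $\mathbb F$, of their interpolating polynomial with coefficients in $\mathbb F^k$.

The first edge reveals the blocks that were not kept, and the coefficients of degree at least $\rho([l])$. The second edge reveals the other coefficients. Let $S_\tau$ consist of the coefficients of degrees $\rho(l),\dots,\rho([l])-1$.

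Since $\rho$ is nondecreasing, any $l$ nodes hold at least $\rho([l])$ kept blocks, and so recover $S_\tau$. One node holds at most $\rho(l)$ kept blocks, which are masked by the $\rho(l)$ lowest coefficients. This proves (R1)–(R3).

**The other ears.** Let the ear go from $s$ to $t$, with a proper test of type $(0,\beta)$ and weight $m$. Let $D$ be the data revealed on the spine between $s$ and $t$. It is uniform of size $d=c(s)-c(t)$ and independent of $V_s$. We first show that, for $|B|=\beta$,

$$
\text{each value of }(V_s,W_B)\text{ is compatible with at most }Q^{d-m+\varepsilon}\text{ values of }D. \tag{5}
$$

For kinds 1 and 3, the set $B$ holds at least $m$ of the blocks of $D$, because $R-\rho$ and $\rho$ are nondecreasing. For kinds 4 and 5 with $B\ne I_j$, the same follows from (4).

It remains to treat $B=I_j$, which holds $\delta_j(I_j)$ ordinary blocks of $D$.

- For kind 4, the $b_j$ further blocks $z_B$ of $D$ lie in $w_B-\xi_B(\mathbb F^k)$. This set has at most $Q^{f(B)+\varepsilon}$ elements.
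- For kind 5, the further block $w_p$ of $D$ lies in $\xi_B^{-1}(w_B-z_B)$. This set has at most $Q^{1-f(B)+\varepsilon}$ elements.

This proves (5).

Now partition the range of $D$ uniformly at random into $Q^{d-m}$ classes of $Q^m$ elements each. Put $q=\lceil Q^{2\varepsilon}\rceil$. A given list from (5) meets a given class in $q$ or more points with probability at most

$$\binom{\lfloor Q^{d-m+\varepsilon}\rfloor}{q}\,Q^{-(d-m)q}\le\big(\mathrm e\,Q^\varepsilon/q\big)^q .$$

The numbers of lists and classes are polynomial in $Q$. So for large $k$, some partition has no such intersection.

Let the first edge reveal the class of $D$. Let the second edge reveal the position of $D$ in its class, and take this position as $S_\tau$. It is uniform and independent of $V_s$ and the class. Hence (R1) and (R2) hold, and (R3) holds with $2\varepsilon$. ∎

## 6. Clocks

Let $Y$ be an ordered set of new nodes, called the *clock*, and let $Y_i$ be its first $i$ elements. For a polymatroid $H$ on $P\cup Y$, define the minors

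$$H^i(B)=H(B\cup Y_i)-H(Y_i)\qquad(B\subseteq P).$$

Submodularity gives $H^i\succeq H^{i+1}$. Also, $H\succeq K$ implies $H^i\succeq K^i$.

Fix a *position* $j$ with $p\le j\le|Y|-p$. The *lift* at $j$ of a test of type $(\alpha,\beta)$ has type

$$(\theta+\alpha,\ \theta+p),\qquad\text{where }\theta=j+\beta-p .$$

Note that $j-p<\theta\le j$. Moreover $\theta+\alpha\le j$, with equality only for the full test.

**Lemma 6.** Let $H$ and $K$ be polymatroids on $P\cup Y$ such that $H-K$ is a $(\theta+\alpha,\theta+p)$-ramp of height $m$.

(a) $K^j\succeq H^{j+p}$.

(b) If $H^\theta=H^j$, then $H^j-K^j$ is an $(\alpha,\beta)$-ramp of height $m$. For the full test, this hypothesis is automatic.

*Proof.* Put $G=H-K$, so that $(H^i-K^i)(B)=G(B\cup Y_i)-G(Y_i)$.

(a) Since $G(Y_{j+p})=m$, we have $H^{j+p}=K^{j+p}\preceq K^j$.

(b) The function $H^\theta-K^\theta$ vanishes on sets of size at most $\alpha$, and equals $m$ on $P$. Since $0\le G\le m$,

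$$K^j(P)\ge H^j(P)-m=H^\theta(P)-m=K^\theta(P).$$

As $K^\theta\succeq K^j$, (3) gives $K^\theta=K^j$. Thus $H^j-K^j$ also vanishes on sets of size at most $\alpha$ and equals $m$ on $P$. The latter forces $G(Y_j)=0$. Finally, if $|B|\ge\beta$ then $|B\cup Y_j|\ge\theta+p$, so $(H^j-K^j)(B)=m$. ∎

The next lemma is the matching construction.

**Lemma 7.** Fix an $\varepsilon$-realization, an edge $u\to v$, some of its tests, and a position $j$. Suppose each $Z\subseteq Y$ has a *view* $O_Z$, a random variable such that:

(i) if $|Z|>j$, then $O_Z$ determines $V_v$;

(ii) if $j-p<|Z|\le j$, then $O_Z$ determines $V_u$ and is conditionally independent of $W_P$ given $V_u$.

For each chosen test $\tau$, share a uniform pad $\kappa_\tau$ of size $m_\tau$ among $Y$, with threshold $\theta_\tau=j+\beta_\tau-p$. Assume these sharings are independent of each other, of $W_P$ and of the views. Put $S'_\tau=S_\tau+\kappa_\tau$. For $X=A\cup Z$ with $A\subseteq P$ and $Z\subseteq Y$, let $\Omega_X$ consist of $W_A$, $O_Z$ and the pad shares of $Z$. Then:

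(a) if $|X|\ge\theta_\tau+p$, each value of $\Omega_X$ is compatible with at most $Q^\varepsilon$ values of $S'_\tau$;

(b) the tuple of the $S'_\tau$ with $\theta_\tau+\alpha_\tau\ge|X|$ is uniform and independent of $(\Omega_X,V_u)$.

*Proof.* (a) We have $|Z|\ge\theta_\tau$, so $\Omega_X$ determines $\kappa_\tau$ and $V_u$. If $|Z|>j$, it determines $V_v$ and hence $S_\tau$. Otherwise $|A|\ge\beta_\tau$, and (R3) applies.

(b) Call a test in the tuple *open* if $\theta_\tau\le|Z|$. The pads of the other tests in the tuple are jointly uniform and independent of $W_P$, $\Omega_X$ and the open pads. So it suffices to treat the open tests, and we may assume there is one.

Then $j-p<|Z|\le j$, and $|A|\le\alpha_\tau$ for every open $\tau$. If the full test is open, then $|Z|=j$, so no proper test is in the tuple. Therefore either (R1) or (R2) shows that the open $S_\tau$ are jointly uniform and independent of $(V_u,W_A)$. By (ii), they remain so given $O_Z$ and all the pad sharings. Adding the pads preserves this. ∎

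## 7. Removing an ear

**Proposition 8.** From a diagram $\mathcal D$ on $p$ nodes with $r\ge1$ ears, one can construct a diagram $\mathcal D'$ on $10p$ nodes with $r-1$ ears. Its weights are integer linear functions of those of $\mathcal D$, and:

(a) every profile of $\mathcal D'$ yields a profile of $\mathcal D$ made of minors of its polymatroids;

(b) if $\mathcal D$ is realizable, so is $\mathcal D'$.

### Construction

Add a clock $Y$ with $|Y|=9p$. Choose an ear of $\mathcal D$, from $s$ to $t$.

Each vertex $x$ of $\mathcal D'$ will carry the positions $x_1\le x_2\le x_3\le x_4$ of four tokens on $\mathcal D$. Token $b$ records what $i$ clock nodes know when $(b-1)p<i\le bp$. In a *move*, one token crosses one edge.

To *send the lower pair* along a path, take its edges in order, and let token 2 and then token 1 cross each one. Sending the *upper pair* is defined in the same way, with token 4 and then token 3.

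**The graph.** The spine of $\mathcal D'$ begins and ends with an edge on which no token moves. All tokens start at $\top$. In between, there is one edge for each move of this schedule:

1. Send the upper pair, and then the lower pair, along the spine from $\top$ to $s$.
2. Send the upper pair along the chosen ear to $t$. Then send the lower pair along the spine to $t$.
3. Send the upper pair, and then the lower pair, along the spine to $\bot$.

For a spine vertex $u$ of $\mathcal D$, let $\hat u$ be the first vertex after the initial edge at which both lower tokens are at $u$. The upper tokens are then at a common spine vertex $\bar u\ge u$, and $\bar u$ is nondecreasing in $u$.

Every other ear of $\mathcal D$, say from $u$ to $v$, gives an ear of $\mathcal D'$ from $\hat u$ to $\hat v$. Its edges are the moves that send the upper pair along the spine from $\bar u$ to $\bar v$, and then the lower pair along the old ear. The order $x_1\le x_2\le x_3\le x_4$ holds at every vertex.

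**Proper tests.** Consider a move of token $b$ across $e$. If $b$ is even, it carries the lifts at position $bp$ of all tests of $e$. If $b$ is odd, it carries only the lift at $bp$ of the full test of $e$. Lifts keep their weights. Their types $(\alpha',\beta')$ satisfy $\alpha'+\beta'\le9p<10p$, and the values $\beta'$ on one edge are distinct.

**Registers and weights.** We attach *registers* to the edges of $\mathcal D'$. Each register $g$ has a size, a threshold $\theta_g$ and, once a realization of $\mathcal D$ is given, a plaintext.

| Belongs to | Size | Threshold | Plaintext |
|---|---|---|---|
| the initial edge | $R(P)$ | $4p+1$ | $W_P$ |
| a move of token $b$ across $e$ | $d_e$ | $(b-1)p+1$ | $D_e$ |
| that move, for each lifted test $\tau$ | $m_\tau$ | $bp+\beta_\tau-p$ | $S_\tau$ |

Nodes of $P$ keep their weights. The weight of each clock node is the total size of all registers, so it holds one symbol of the appropriate size for each register.

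Regard the clock symbols of register $g$ as the values, at distinct nonzero points of $\mathbb F$, of a polynomial $\phi_g$ of degree less than $|Y|$. The *ciphertext* $E_g$ is the plaintext plus $\phi_g(0)$.

At the first vertex of $\mathcal D'$ nothing is public, and at the last everything is. At any other vertex $x$, the public data $V'_x$ are:

- the coefficients of $\phi_g$ of degree at least $\theta_g$, for every register $g$;
- the ciphertexts of the registers of all edges that lie on some path from the first vertex to $x$.

The weight of an edge $x\to x'$ is the size of $V'_{x'}$ minus the size of $V'_x$. These weights are nonnegative integer combinations of the old weights, and do not depend on any realization. Along a path from the first vertex to the last, they sum to the total weight of the nodes, as required.

### Proof of (a)

Let $(H_x,H_{\tau'})$ be a profile of $\mathcal D'$, and put $h_{x,b}=H_x^{bp}$. In the order $\succeq$, these functions decrease both along edges and as $b$ grows.

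Suppose token $b$ crosses $e$ on the edge $x\to x'$. Lemma 6(b), applied to the lifted full test, gives

$$h_{x,b}(P)-h_{x',b}(P)\ge d_e .$$

Along any path from the first vertex of $\mathcal D'$ to the last, token $b$ travels from $\top$ to $\bot$. So these lower bounds sum to $R(P)$. But $h_{x,b}(P)$ starts at no more than $R(P)$ and stays nonnegative. All the bounds are therefore tight, and $h_{x,b}(P)=c(x_b)$ for all $x$ and $b$. By (3):

- **(A)** $h_{x,b}$ is unchanged along an edge that does not move token $b$;
- **(B)** $h_{x,b}=h_{x,b'}$ whenever $x_b=x_{b'}$.

If $u$ is an interior vertex of the chosen ear, put $h_u=h_{x,4}$ for any $x$ with $x_4=u$. For every other vertex $u$, put $h_u=h_{x,2}$ for any $x$ with $x_2=u$. In each case, the eligible vertices $x$ are connected by edges that do not move the token in question. So $h_u$ is well defined by (A). Also $h_\top(\{l\})\le R_l$.

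Let $e:u\to v$ be an edge of $\mathcal D$. Take $b=4$ if $e$ is on the chosen ear, and $b=2$ otherwise. Token $b$ crosses $e$ in some move $x\to x'$, and

$$h_{x,b}=h_u,\qquad h_{x',b}=h_v .$$

At the two ends of the chosen ear, this uses (A) and (B): token 2 is at $s$ when token 4 leaves $s$, and token 4 waits at $t$ until token 2 arrives.

At $x$, token $b-1$ is also at $u$. By (B), $H_x^{(b-1)p}=H_x^{bp}$, so $H_x^i$ is the same function for all $i$ between these two positions. For a test $\tau$ of $e$ with lift $\tau'$ on this move, put $h_\tau=H_{\tau'}^{bp}$. Then $h_u\succeq h_\tau\succeq h_v$, and Lemma 6(b) shows that $h_u-h_\tau$ is the required ramp. ∎

### Proof of (b)

Take an $\varepsilon$-realization of $\mathcal D$, and let all clock symbols be uniform and independent of each other and of $W_P$. The shares of $P\cup Y$ are in bijection with the list made of $W_P$, all ciphertexts, and all nonconstant coefficients of the $\phi_g$. So the entries of this list are independent and uniform. Each $V'_x$ is a sublist, and the sublists grow along edges. Take the variable of each lifted test to be the ciphertext of its register. Then (R1) holds.

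Fix a move $x\to x'$ of token $b$ across $e:u\to v$. We apply Lemma 7 at position $j=bp$.

After subtracting the public high-degree part of $\phi_g$, the symbols of register $g$ form a sharing of $\phi_g(0)$ with threshold $\theta_g$. Use these sharings, for the test registers of the present move, as the pad sharings. Let $O_Z$ consist of $V'_x$ and the symbols of $Z$ in all other registers. The ciphertexts of the present move are not in $V'_x$, so the independence assumption of Lemma 7 holds.

The view $O_Z$ determines the plaintexts of the registers with $E_g$ in $V'_x$ and $\theta_g\le|Z|$. Its conditional distribution given $W_P$ depends only on those plaintexts. If $|Z|>4p$, they include $W_P$.

Suppose instead that $(b'-1)p<|Z|\le b'p$ with $1\le b'\le4$. Those plaintexts then come from earlier moves of the tokens $1,\dots,b'$, so they are functions of $V_{x_{b'}}$. They also include the data $D_{e'}$ for all edges $e'$ along a path taken by token $b'$ from $\top$ to $x_{b'}$. Thus they are equivalent to $V_{x_{b'}}$.

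Now $x_b=u$, and $x_{b'}\ge v$ for $b'>b$. So hypotheses (i) and (ii) of Lemma 7 hold. Since $\Omega_X$ is equivalent to $(V'_x,W_X)$, the lemma gives (R2) and (R3). ∎

## 8. From a path to a code

Say that a polymatroid $\widehat H$ on the set of shares and messages *satisfies* an SMDC instance $(L,\mathbf N,R,m)$ if $\widehat H(W_l)\le R_l$, $\widehat H(M_a)=m_a$, and

$$
\widehat H(M_a\mid W_U)=\begin{cases}0&\text{if }|U|\ge a,\\ m_a&\text{if }|U|\le N_a.\end{cases}
$$

**Proposition 9.** From a diagram without ears, one can construct an SMDC instance in which $L,\mathbf N$ do not depend on the weights, and $(R,m)$ is an integer linear function of the weights, such that:

(a) every polymatroid satisfying the instance has minors that form a profile of the diagram;

(b) if the diagram is realizable, then $(R,m)$ is approached by jointly secure codes with message rates exactly $m$.

*Proof.* Let the path be $u_0\to\dots\to u_T$, with edges $e_1,\dots,e_T$. Put $j_t=2pt$. Add a clock $Y$ of $j_T+p$ nodes, and let $L=p+|Y|$.

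Lift each test $\tau$ of $e_t$ at position $j_t$, and create a message with

$$a=\theta_\tau+p=j_t+\beta_\tau,\qquad N_a=\theta_\tau+\alpha_\tau,\qquad m_a=m_\tau .$$

These values of $a$ are distinct and at most $L$. For all other $a$, put $m_a=N_a=0$. Nodes of $P$ keep their rates, and each clock node has rate $\sum_\tau m_\tau+\sum_t d_{e_t}$.

**(a)** Let $H$ be the restriction of $\widehat H$ to the shares. For a test $\tau$ with message $M_a$, let $K_\tau=\widehat H(\,\cdot\mid M_a)$ on the shares. Then $H-K_\tau$ is an $(N_a,a)$-ramp of height $m_a$.

Both parts of Lemma 6, applied to the full test of $e_t$, give

$$H^{j_t}(P)-H^{j_t+p}(P)\ge d_{e_t}.$$

The right sides sum to $R(P)$, which is at least $H^0(P)$. So $H^i(P)$ decreases nowhere else. By (3), $H^i$ is the same function for all $i$ with $j_t-p\le i\le j_t$.

Put $h_{u_t}=H^{j_t+p}$ for $0\le t\le T$, so that $h_{u_{t-1}}=H^{j_t}$. For a test $\tau$ of $e_t$, put $h_\tau=K_\tau^{j_t}$. By Lemma 6, this is a profile.

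**(b)** Take an $\varepsilon$-realization, and give $W_l$ to each node $l\in P$. Among the clock nodes, share each $D_{e_t}$ with threshold $j_t+1$. For each test $\tau$, share a fresh uniform pad $\kappa_\tau$ with threshold $\theta_\tau$, and define its message to be $M_a=S_\tau+\kappa_\tau$.

For the edge $e_t$, let $O_Z$ consist of all these shares of $Z$, except those of the pads of $e_t$. The hypotheses of Lemma 7 then hold at position $j_t$.

*Exact decoding.* Let $\tau$ be a test of $e_t$ with message $M_a$, and let $|U|=a$. The set $U$ knows $\kappa_\tau$ and $V_{u_{t-1}}$. If $|U\cap P|<\beta_\tau$, then $|U\cap Y|>j_t$, so $U$ also knows $S_\tau$.

Otherwise, (R3) gives a list of at most $Q^\varepsilon$ candidates for $S_\tau$, determined by $(V_{u_{t-1}},W_{U\cap P})$. Call the index of $S_\tau$ in this list a *hint*, and share it among the members of $U$ with threshold $a$. Doing this for all such $\tau$ and $U$ gives (D). Each hint costs $\lceil\varepsilon k\rceil$ field symbols per node, and the number of hints does not depend on $k$ or $\varepsilon$.

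*Joint secrecy.* Fix a set $X=A\cup Z$ with $A\subseteq P$ and $Z\subseteq Y$. Let $t$ be least such that some message of $e_t$ has $N_a\ge|X|$. If there is no such $t$, there is nothing to prove. Otherwise $|X|\le j_t$.

The pads of later edges have thresholds greater than $j_t$. So their messages are jointly uniform and independent of the shares of $X$ together with the messages of $e_t$.

The set $X$ can reconstruct a hint only if the corresponding $U$ is contained in $X$. Then $|U|\le j_t$, so the hint belongs to an earlier edge, and is a function of $(V_{u_{t-1}},W_A)$. Hence the hint shares of $X$ can be simulated from $(V_{u_{t-1}},W_A)$ and independent randomness. Lemma 7(b) now shows that $(M_a:N_a\ge|X|)$ is uniform and independent of the shares of $X$.

The case $X=\emptyset$ shows that the messages are independent and uniform. The encoder samples the shares conditionally on the messages. All probabilities are rational, so a finite uniform key suffices. Letting $k\to\infty$ and $\varepsilon\to0$ makes the cost of the hints vanish. ∎

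## 9. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Start with the diagram of Proposition 5. Apply Proposition 8 until no ears remain, and then apply Proposition 9. This produces $L$, $\mathbf N$ and an integer affine map $\Lambda:f\mapsto(R,m)$, and every step is effective.

Suppose $f\in\Delta_n$ is almost entropic. If $f$ is rational, parts (b) of the three propositions show that $\Lambda(f)$ is approached by jointly secure codes. By (F1), rational points are dense in $\Delta_n\cap\overline{\Gamma_n^*}$. The general case follows by continuity.

Conversely, suppose $\Lambda(f)$ is approached by a sequence of codes. Their normalized entropy functions are bounded, so they have a limit point $\widehat H$. It is almost entropic and satisfies the instance. By Fano's inequality, this remains true if the codes have only vanishing error and vanishing leakage rate.

By parts (a) of the three propositions, $f+\rho_*$ on $[n]$ is a minor of $\widehat H$. It is almost entropic by (F1), and hence $f$ is almost entropic by (F2). ∎

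*Proof of Corollary 2.*

1. Yashfe [19, Theorem 1] proved that no algorithm decides, given $n$ and an integer vector $v$, whether $v\in\overline{\Gamma_n^*}$. Given $v$, reject it if it is not a polymatroid. Otherwise put $f=v/(1+v([n]))$. Then $v\in\overline{\Gamma_n^*}$ if and only if the rational point $\Lambda(f)$ is achievable.

2. Take $n=4$. If $\mathcal C(L,\mathbf N)$ were polyhedral, then $\Delta_4\cap\overline{\Gamma_4^*}$ would be a polytope, and the cone $\overline{\Gamma_4^*}$ that it generates would be polyhedral. Matúš [14] proved that it is not. The Shannon outer bound is polyhedral, so it is not tight.

3. Take $n=4$ and a rational $f\in\Delta_4\cap\overline{\Gamma_4^*}$ that violates Ingleton's inequality. Such an $f$ exists, whereas rank functions of subspaces over every field satisfy the inequality (see [10]). If linear codes approached $\Lambda(f)$, then every minor of $\widehat H$, including $f+\rho_*$, would satisfy it. But Ingleton's expression vanishes on modular functions, so $f$ would satisfy it too. ∎

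**Scope.** The construction has $L=2^{O(n2^n)}$ nodes and, like the example of Section 3, leaves some levels without a message. It rules out a decidable description of the rate region for general parameters. It does not rule out exact descriptions for small $L$, or for special families such as that of [7]. We do not know the least $L$ at which nonlinear codes or non-Shannon inequalities become necessary.

## References

1. A. Albanese, J. Blömer, J. Edmonds, M. Luby and M. Sudan, Priority encoding transmission, *IEEE Trans. Inf. Theory* 42 (1996).
2. A. Balasubramanian, H. D. Ly, S. Li, T. Liu and S. L. Miller, Secure symmetrical multilevel diversity coding, *IEEE Trans. Inf. Theory* 59 (2013).
3. T. H. Chan, A combinatorial approach to information inequalities, *Commun. Inf. Syst.* 1 (2001).
4. T. Chan and A. Grant, Dualities between entropy functions and network codes, *IEEE Trans. Inf. Theory* 54 (2008).
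5. A. De Santis and B. Masucci, Multiple ramp schemes, *IEEE Trans. Inf. Theory* 45 (1999).
6. R. Dougherty, C. Freiling and K. Zeger, Insufficiency of linear coding in network information flow, *IEEE Trans. Inf. Theory* 51 (2005).
7. T. Guo, L. Guo, Y. Xu, C. Li, S. Jin and R. W. Yeung, Sliding secure symmetric multilevel diversity coding, arXiv:2401.14723.
8. T. Guo, C. Tian, T. Liu and R. W. Yeung, Weakly secure symmetric multilevel diversity coding, *IEEE Trans. Inf. Theory* 66 (2020); arXiv:2006.05839.
9. T. Guo and R. W. Yeung, The explicit coding rate region of symmetric multilevel diversity coding, *IEEE Trans. Inf. Theory* 66 (2020).
10. D. Hammer, A. Romashchenko, A. Shen and N. Vereshchagin, Inequalities for Shannon entropy and Kolmogorov complexity, *J. Comput. Syst. Sci.* 60 (2000).
11. J. Jiang, N. Marukala and T. Liu, Symmetrical multilevel diversity coding and subset entropy inequalities, *IEEE Trans. Inf. Theory* 60 (2014).
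12. L. Kühne and G. Yashfe, On entropic and almost multilinear representability of matroids, arXiv:2206.03465.
13. C. T. Li, Undecidability of network coding, conditional information inequalities, and conditional independence implication, *IEEE Trans. Inf. Theory* 69 (2023).
14. F. Matúš, Infinitely many information inequalities, *Proc. IEEE ISIT* (2007).
15. F. Matúš and L. Csirmaz, Entropy region and convolution, *IEEE Trans. Inf. Theory* 62 (2016). Numbering follows arXiv:1310.5957.
16. J. R. Roche, R. W. Yeung and K. P. Hau, Symmetrical multilevel diversity coding, *IEEE Trans. Inf. Theory* 43 (1997).
17. A. Shamir, How to share a secret, *Commun. ACM* 22 (1979).
18. J. Wu, N. Liu and W. Kang, Multiple threshold schemes under the weak secure condition, arXiv:2312.05737.
19. G. Yashfe, On the recognition problem for limits of entropy functions, arXiv:2509.06302.
20. R. W. Yeung and Z. Zhang, On symmetrical multilevel diversity coding, *IEEE Trans. Inf. Theory* 45 (1999).
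21. Z. Zhang and R. W. Yeung, A non-Shannon-type conditional inequality of information quantities, *IEEE Trans. Inf. Theory* 43 (1997).
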